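\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\R{\mathbb R}
\def\p{\partial}
\def\Src{\mathcal S}
\def\Rec{\mathcal R}
\def\inter{\mathrm{int}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Uniqueness with data on disjoint sets]
{A short proof of uniqueness for the Riemannian wave equation
with sources and receivers on disjoint sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lassas and Oksanen proved that a compact Riemannian manifold with boundary is
determined by waves sent from an open set $\Src \subset \p M$ and recorded on
an open set $\Rec \subset \p M$, provided that either exact controllability or
the Hassell-Tao condition holds on $\Src$. We give a short proof of this theorem
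in full generality. Two manifolds with the same data are related by an
isomorphism of their $L^2$-spaces that preserves the distance from each receiver
to the support of a function. Cutting a function into small pieces turns this
into an equality of distances between points. The isometry is then obtained in
normal coordinates, with no analysis of cut points or of geodesics tangent to
the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold with non-empty boundary. All
manifolds below are smooth and connected, functions are real valued, and $\nu$
is the interior unit normal. Given $f \in C_0^\infty((0,\infty) \times \p M)$,
let $u^f$ solve
\begin{align}
\label{eq_wave}
&(\p_t^2 - \Delta_g) u = 0 &&\text{in $(0,\infty) \times M$},
\\\nonumber &u = f &&\text{on $(0,\infty) \times \p M$},
\\\nonumber &u = \p_t u = 0 &&\text{at $t = 0$}.
\end{align}
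If the sources lie in an open set $\Src \subset \p M$ and the receivers in an
open set $\Rec \subset \p M$, then the measurements up to a time
$T \in (0,\infty]$ are described by the operator
\begin{align*}
\Lambda^T_{M,g,\Src,\Rec} f = \p_\nu u^f|_{(0,T) \times \Rec},
\quad f \in C_0^\infty((0,T) \times \Src).
\end{align*}
The question is whether this operator determines $(M,g)$, also when $\Src$ and
$\Rec$ are far from each other.

Lassas and Oksanen \cite{LO14} gave a positive answer under either of two
conditions on $\Src$. The first is {\em exact controllability} from $\Src$ in
time $T_0$, meaning the surjectivity of
\begin{align}
\label{control}
f \mapsto (u^f(T_0), \p_t u^f(T_0)) :
L^2((0,T_0) \times \Src) \to L^2(M) \times H^{-1}(M).
\end{align}
The second is the {\em Hassell-Tao condition}: there is $C_0 > 0$ such that
\begin{align}
\label{HT}
\lambda \norm{\phi}_{L^2(M)}^2 \le C_0 \norm{\p_\nu \phi}_{L^2(\Src)}^2
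\end{align}
whenever $-\Delta_g \phi = \lambda \phi$ and $\phi|_{\p M} = 0$. Their result
reads as follows.

\begin{theorem}[Lassas and Oksanen]
\label{thm_main}
For $j=1,2$, let $(M_j,g_j)$ be a smooth, compact, connected Riemannian manifold
with boundary, with distance function $d_j$, and let
$\Src_j, \Rec_j \subset \p M_j$ be non-empty open sets with smooth boundaries.
Let $\Phi : \overline{\Src_1} \to \overline{\Src_2}$ and
$\Psi : \overline{\Rec_1} \to \overline{\Rec_2}$ be diffeomorphisms such that
\begin{align}
\label{same_data}
\Lambda^T_{M_1,g_1,\Src_1,\Rec_1} f
= \Psi^* \big( \Lambda^T_{M_2,g_2,\Src_2,\Rec_2} (\Phi_* f) \big)
\end{align}
for all $f \in C_0^\infty((0,T) \times \Src_1)$. Assume one of the following.
\begin{itemize}
\item[(H)] Each $(M_j,g_j)$ is exactly controllable from $\Src_j$ in time
$T_0 > 0$, and $T > T_0 + 2 \max_{j=1,2} \max_{x \in M_j} d_j(x,\Rec_j)$.
\item[(H')] Each $(M_j,g_j)$ satisfies (\ref{HT}) with $\Src = \Src_j$, and
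$T = \infty$.
\end{itemize}
Then there is a Riemannian isometry $F : M_1 \to M_2$ with $F|_{\Src_1} = \Phi$
and $F|_{\Rec_1} = \Psi$.
\end{theorem}

The purpose of this paper is to give a simpler proof. The argument in
\cite{LO14} reconstructs the manifold. It uses Blagove\v{s}\v{c}enski\u{\i}'s
identity to test weak convergence of waves, deduces inclusions between domains
of influence, finds cut distances by perturbing the boundary distance function,
and finally glues coordinate patches together. We compare the two manifolds
directly, and none of these steps is needed. The main observation is Lemma
\ref{lem_twin}, which uses only linearity and the triangle inequality, and
which does not distinguish between the boundary and the interior. As in
\cite{LO14}, the deepest result quoted is Tataru's unique continuation theorem.
We use no result of \cite{LO14} and no uniqueness theorem for any other inverse
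problem. Unlike \cite{LO14}, we do not describe a reconstruction procedure.

\subsection{Previous results}

When $\Src = \Rec = \p M$, uniqueness follows from the boundary control method
of Belishev \cite{B87} and Belishev and Kurylev \cite{BK92}, combined with
Tataru's theorem \cite{T95}. Katchalov and Kurylev \cite{KK98} treated the case
$\Src = \Rec$. The description of a point by its distances to the boundary is
due to Kurylev \cite{K97}, and the fact that such distances determine the metric
tensor is a standard part of the method, see \cite{KKL}. Our Lemma
\ref{lem_metric} is a version of this fact.

Sets $\Src$ and $\Rec$ with intersecting closures were studied in \cite{LO10}.
After \cite{LO14}, Milne and Mansouri \cite{MM} showed that, under a spectral
condition, disjoint data determine the data with sources and receivers on the
same set, to which the earlier theory can then be applied. Lassas, Nursultanov,
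Oksanen and Ylinen \cite{LNOY} adapted \cite{LO14} to interior measurements on
closed manifolds. In that setting Ylinen \cite{Y26} has recently proved
uniqueness under a much weaker lower bound for eigenfunctions, and has shown
that uniqueness can fail if no bound is assumed. The geometric parts of
\cite{LNOY} and \cite{Y26} go through inclusions between domains of influence or
balls, followed by the reconstruction arguments of \cite{KKL} and \cite{HLOS},
respectively.

Several ideas used below come from earlier work. Lemmas \ref{lem_HT} and
\ref{lem_time} are known from \cite{LO14}, where the first one is traced to a
remark of Burq recorded in the erratum to \cite{HT}. Our proof of the second one
is a rearrangement of the proof in \cite{LO14}. The connectedness argument in
Section \ref{sec_global} also has a counterpart there. That disjoint data
determine the eigenvalues and the traces of the eigenspaces is used in
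\cite{LO10, LO14}, and maps matching the eigenspaces of two manifolds, as in
Proposition \ref{prop_A}, appear in \cite{Y26}. Feizmohammadi, Krupchyk and
Uhlmann \cite{FKU}, see also \cite{FK}, use eigenfunctions that agree on an open
set, but are not normalized, to compare waves on two closed manifolds by
Tataru's theorem. Lemma \ref{lem_pair} is close in spirit to this. Their
uniqueness result requires a condition on antipodal points, which plays no role
here. Finally, operators intertwining two Laplacians are known in spectral
geometry as transplantations \cite{Be92}. Arendt, Biegert and ter Elst
\cite{ABE} showed that an intertwining order isomorphism is induced by an
isometry. We reach a conclusion of this type without assuming positivity.

\section{Outline of the proof and notations}
\label{sec_outline}

The proof has three steps. In Section \ref{sec_operator} we reduce (H) to (H')
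and construct an isomorphism $A : L^2(M_1) \to L^2(M_2)$ that takes each
eigenfunction to the eigenfunction with the same eigenvalue and the same Neumann
data at the receivers. In Section \ref{sec_local} we show that near the
receivers $A$ is given by an isometry, and that this property spreads from a
neighborhood of a point to a normal ball around it. In Section \ref{sec_global}
we conclude by connectedness.

Eigenvalues and eigenfunctions always refer to $-\Delta_g$ with the Dirichlet
boundary condition. For $\lambda > 0$ we write $E(\lambda)$ for the eigenspace,
which is $\{0\}$ if $\lambda$ is not an eigenvalue, and $P_\lambda$ for the
orthogonal projection onto it. Open metric balls are denoted by $B(p,r)$. An
index $j$ refers to the manifold $M_j$. The {\em free wave} with data
$(w_0,w_1) \in L^2(M) \times H^{-1}(M)$ is
\begin{align}
\label{free}
w(t) = \sum_\lambda \Big( \cos(t\sqrt\lambda)\, P_\lambda w_0
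+ \frac{\sin(t\sqrt\lambda)}{\sqrt\lambda}\, P_\lambda w_1 \Big),
\quad t \in \R.
\end{align}
After integration against a test function of $t$, this series converges in
$C^\infty(M)$. Thus $\p_\nu w$ is a distribution on $\R \times \p M$ and can be
computed term by term. We set
\begin{align*}
\tr_\Gamma w =
\begin{cases}
w|_\Gamma, & \text{if $\Gamma$ is open in $M^\inter$},\\
\p_\nu w|_\Gamma, & \text{if $\Gamma$ is open in $\p M$}.
\end{cases}
\end{align*}

We quote the following standard facts.

\begin{itemize}
\item[(F1)] {\em Hyperbolic unique continuation and finite speed of propagation}
(\cite{T95}, \cite[Chapters 2 and 3]{KKL}). Let $\Gamma$ be non-empty and open in
$M^\inter$ or in $\p M$, and let $r > 0$. The free wave (\ref{free}) satisfies
$\tr_\Gamma w = 0$ for $|t| < r$ if and only if $w_0$ and $w_1$ vanish in
$\{x \in M;\ d(x,\Gamma) < r\}$. (Unique continuation at this regularity follows
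from the smooth case by mollifying in $t$.)

\item[(F2)] {\em Elliptic unique continuation} \cite{A57}. Let $V \subset M$ be
connected and relatively open, and let $v \in C^\infty(V)$ satisfy
$(\Delta_g + \lambda) v = 0$. If $v$ vanishes on a non-empty open subset of $V$,
or if $v = \p_\nu v = 0$ on a non-empty open subset of $V \cap \p M$, then
$v = 0$.

\item[(F3)] {\em Eigenfunctions.} A non-zero eigenfunction for the lowest
eigenvalue vanishes only on $\p M$. Moreover, there is $C > 0$ such that
$\norm{\p_\nu \phi}_{L^2(\p M)} \le C \sqrt\lambda \norm{\phi}_{L^2(M)}$
for all $\lambda$ and all $\phi \in E(\lambda)$, see \cite{HT}.

\item[(F4)] {\em Square integrable sources} \cite{LLT}. For finite $T$, the maps
$f \mapsto (u^f, \p_t u^f)$ and $f \mapsto \p_\nu u^f$ extend continuously from
$L^2((0,T) \times \p M)$ to $C([0,T]; L^2(M) \times H^{-1}(M))$ and to
$H^{-1}((0,T) \times \p M)$, respectively.
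\end{itemize}

Once the source has been switched off, $u^f$ coincides with a free wave, and the
two meanings of $\p_\nu u^f$ agree by approximation with smooth sources. For
$\phi \in E(\lambda)$, Green's formula gives
$(\p_t^2 + \lambda)(u^f,\phi)_{L^2(M)} = (f, \p_\nu \phi)_{L^2(\p M)}$. Hence
\begin{align}
\label{duhamel}
(u^f(t),\phi)_{L^2(M)} = \int_0^t \frac{\sin((t-s)\sqrt\lambda)}{\sqrt\lambda}\,
(f(s), \p_\nu \phi)_{L^2(\p M)}\, ds,
\end{align}
first for smooth $f$, and then by (F4) for all $f \in L^2$.

Lastly, we fix $r_0 > 0$ so small that both $M_1$ and $M_2$ have the following
properties.

\begin{itemize}
\item[(G1)] A geodesic segment of length less than $r_0$ is the unique shortest
path between its end points. If $0 < r \le \min(r_0, d(p,\p M))$, then $\exp_p$
maps the ball of radius $r$ in $T_p M$ diffeomorphically onto $B(p,r)$.

\item[(G2)] The set $\{x;\ d(x,\p M) < r_0\}$ has boundary normal coordinates
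$(s,y) \in [0,r_0) \times \p M$, where $y$ is the unique boundary point closest to
$x$ and $s = d(x,y)$.
\end{itemize}

For (G1), extend $M$ to a closed Riemannian manifold of the same dimension and
take $r_0$ below its injectivity radius.

\section{Exact controllability and transplantation of eigenfunctions}
\label{sec_operator}

For a source $f$ on $\Src_1$, let $u_1^f$ be the solution of (\ref{eq_wave}) on
$M_1$, and let $u_2^f$ be the solution on $M_2$ with the source $\Phi_* f$. We
abbreviate
\begin{align*}
\Lambda_1 f = \tr_{\Rec_1} u_1^f, \quad
\Lambda_2 f = \Psi^* \tr_{\Rec_2} u_2^f.
\end{align*}

\subsection{From exact controllability to the hypothesis (H')}

\begin{lemma}
\label{lem_HT}
Exact controllability from $\Src$ implies (\ref{HT}).
\end{lemma}
\begin{proof}
Let $\phi \in E(\lambda)$ have norm one. By the open mapping theorem applied to
(\ref{control}), there is $f \in L^2((0,T_0) \times \Src)$ with
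$u^f(T_0) = \phi$ and $\norm{f} \le C$, where $C$ is independent of $\phi$ and
$\lambda$. Now (\ref{duhamel}) with $t = T_0$ gives
$1 \le C \sqrt{T_0/\lambda}\, \norm{\p_\nu \phi}_{L^2(\Src)}$.
\end{proof}

\begin{lemma}
\label{lem_time}
If (\ref{same_data}) and (H) hold, then (\ref{same_data}) holds with $T = \infty$.
\end{lemma}
\begin{proof}
We may assume that $T < \infty$. Extend sources and waves by zero to negative
times, and consider $D = \Lambda_1 - \Lambda_2$ on
$L^2((0,\infty) \times \Src_1)$. This operator commutes with time delays. By
(\ref{same_data}), causality and (F4), the statement
\begin{align}
\label{induction}
Df = 0 \text{ for $t < \tau$, for every source $f$,}
\end{align}
is true for $\tau = T$. Choose $\delta > 0$ so that $T_1 = T_0 + \delta$ satisfies
\begin{align*}
T - T_1 > 2 \max_{x \in M_2} d_2(x,\Rec_2).
\end{align*}
It is enough to show that (\ref{induction}) for $\tau$ implies (\ref{induction})
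for $\tau + \delta$.

Given $f$, define a source $h$ as follows. Let $h = f$ for $t < \delta$ and
$h = 0$ for $t > T_1$. On $(\delta,T_1)$, use exact controllability to choose $h$
so that $u_1^h(T_1) = \p_t u_1^h(T_1) = 0$. Then $u_1^h = 0$ for $t > T_1$. Since
$Dh = 0$ for $t < T$, we have $\tr_{\Rec_2} u_2^h = 0$ for $T_1 < t < T$. Applying
(F1) at the midpoint of this interval, we find that also $u_2^h = 0$ for
$t > T_1$. Thus $Dh$ vanishes for $t > T_1$ as well as for $t < T$, that is,
$Dh = 0$. As $f - h$ vanishes for $t < \delta$, the statement (\ref{induction})
shows that $Df = D(f-h)$ vanishes for $t < \tau + \delta$.
\end{proof}

By these two lemmas we may assume (H') from now on.

\subsection{The transplantation operator}

Let $d\sigma_j$ be the Riemannian measure of $\p M_j$, and define $\mu$ by
$\Phi^* d\sigma_2 = \mu\, d\sigma_1$. The function $\mu$ is smooth and positive on
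the compact set $\overline{\Src_1}$. For an eigenfunction $\phi$ on $M_1$ and an
eigenfunction $\psi$ on $M_2$ we write
\begin{align*}
S_1 \phi &= \tr_{\Src_1} \phi, & S_2 \psi &= \mu\, \Phi^* \tr_{\Src_2} \psi,
\\
R_1 \phi &= \tr_{\Rec_1} \phi, & R_2 \psi &= \Psi^* \tr_{\Rec_2} \psi.
\end{align*}

\begin{proposition}
\label{prop_A}
There is a bounded invertible operator $A : L^2(M_1) \to L^2(M_2)$ such that
$A E_1(\lambda) = E_2(\lambda)$ for all $\lambda > 0$ and, on eigenfunctions,
\begin{align}
\label{A_traces}
R_2 A = R_1, \quad S_1 A^* = S_2.
\end{align}
\end{proposition}
\begin{proof}
Denote the restrictions of $S_j$ and $R_j$ to an eigenspace by
\begin{align*}
S_{j,\lambda} : E_j(\lambda) \to L^2(\Src_1), \quad
R_{j,\lambda} : E_j(\lambda) \to L^2(\Rec_1).
\end{align*}
Let $f(t,z) = a(t) h(z)$ with $a \in C_0^\infty(0,1)$ and
$h \in C_0^\infty(\Src_1)$, and put $\hat a(\omega) = \int e^{-is\omega} a(s)\, ds$.
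By (\ref{duhamel}),
\begin{align*}
\Lambda_j f(t) = \sum_\lambda \lambda^{-1/2}
\operatorname{Im}\big( e^{it\sqrt\lambda}\, \hat a(\sqrt\lambda) \big)\,
R_{j,\lambda} S_{j,\lambda}^* h, \quad t > 1.
\end{align*}
The series converges absolutely in $L^2(\Rec_1)$, uniformly in $t$, by (F3),
Weyl's law and the rapid decay of $\hat a$. Fix $\lambda > 0$ and choose $a$ with
$\hat a(\sqrt\lambda) \ne 0$. Multiply the identity $\Lambda_1 f = \Lambda_2 f$ by
$e^{-it\sqrt\lambda}$, average over $1 < t < L$, and let $L \to \infty$. As $h$ is
arbitrary, we get
\begin{align}
\label{cross}
R_{1,\lambda} S_{1,\lambda}^* = R_{2,\lambda} S_{2,\lambda}^*.
\end{align}

By (F2), the maps $R_{j,\lambda}$ and $S_{j,\lambda}$ are injective. Hence
$S_{j,\lambda}^*$ is surjective, and (\ref{cross}) shows that $R_{1,\lambda}$ and
$R_{2,\lambda}$ have the same range. Therefore
\begin{align*}
A_\lambda = R_{2,\lambda}^{-1} R_{1,\lambda} : E_1(\lambda) \to E_2(\lambda)
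\end{align*}
is a bijection. Moreover, (\ref{cross}) gives
$A_\lambda S_{1,\lambda}^* = S_{2,\lambda}^*$, or equivalently,
$S_{1,\lambda} A_\lambda^* = S_{2,\lambda}$. By (\ref{HT}) and (F3), there is
$C > 0$ independent of $\lambda$ such that
\begin{align*}
C^{-1} \sqrt\lambda \norm{\phi} \le \norm{S_{j,\lambda} \phi}
\le C \sqrt\lambda \norm{\phi}, \quad \phi \in E_j(\lambda),\ j=1,2.
\end{align*}
Thus $C^{-2} \norm{\psi} \le \norm{A_\lambda^* \psi} \le C^2 \norm{\psi}$ for
$\psi \in E_2(\lambda)$, and the norms of $A_\lambda$ and $A_\lambda^{-1}$ are at
most $C^2$. We take $A = \bigoplus_\lambda A_\lambda$.
\end{proof}

\section{Local construction of the isometry}
\label{sec_local}

We say that $p \in M_1$ and $q \in M_2$ are {\em paired}, and write $p \sim q$, if
\begin{align*}
d_1(p, \supp v) = d_2(q, \supp Av)
\quad \text{for all non-zero $v \in L^2(M_1)$}.
\end{align*}
A point of either manifold is called paired if it occurs in such a pair. In this
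section we first find some paired points, and then use the distances to them to
compare the two metrics.

\subsection{From traces of eigenfunctions to distances to supports}

\begin{lemma}
\label{lem_pair}
Let $\Gamma_j \subset M_j$, $j=1,2$, be both open in the interior or both open in
the boundary, and let $G : \Gamma_1 \to \Gamma_2$ be a diffeomorphism. Suppose
that there is a positive $\kappa \in C^\infty(\Gamma_1)$ such that
\begin{align*}
\tr_{\Gamma_1} \phi = \kappa\, G^* \tr_{\Gamma_2} A\phi
\end{align*}
for all eigenfunctions $\phi$ on $M_1$. Then $p \sim G(p)$ for all
$p \in \Gamma_1$.
\end{lemma}
\begin{proof}
Let $v \in L^2(M_1)$ be non-zero, and let $w$ and $w'$ be the free waves with data
$(v,0)$ and $(Av,0)$. Since $P_\lambda A v = A P_\lambda v$, the expansion
(\ref{free}) gives $\tr_{\Gamma_1} w = \kappa\, G^* \tr_{\Gamma_2} w'$. So, for a
non-empty open $\Gamma \subset \Gamma_1$, the traces $\tr_\Gamma w$ and
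$\tr_{G(\Gamma)} w'$ vanish on the same time intervals $(-r,r)$. By (F1) this
means that
\begin{align*}
d_1(\Gamma, \supp v) = d_2(G(\Gamma), \supp Av).
\end{align*}
Now let $\Gamma$ shrink to $p$.
\end{proof}

In particular, the first identity in (\ref{A_traces}) yields
\begin{align}
\label{receivers}
y \sim \Psi(y), \quad y \in \Rec_1.
\end{align}

\subsection{From distances to supports to distances between points}

We call $x' \in M_2$ a {\em twin} of $x \in M_1$ if
\begin{align*}
d_1(x,p) = d_2(x',q) \quad \text{whenever $p \sim q$}.
\end{align*}

\begin{lemma}
\label{lem_twin}
Every $x \in M_1$ has a twin.
\end{lemma}
\begin{proof}
Let $\epsilon > 0$ and let $v$ be the indicator function of $B_1(x,\epsilon)$.
Partition $M_2$ into finitely many Borel sets $X_k$ of diameter at most
$\epsilon$. Then
\begin{align*}
v = \sum_k v_k, \quad v_k = A^{-1}(1_{X_k} Av).
\end{align*}
As $x \in \supp v$, there is $k$ such that $x \in \supp v_k$. The set
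$\supp Av_k$ is non-empty, has diameter at most $\epsilon$, and is contained in
$\supp Av$. Choose a point $x_\epsilon$ in it. Whenever $p \sim q$, we have
\begin{align*}
d_2(x_\epsilon,q) &\ge d_2(q, \supp Av) = d_1(p, \supp v)
\ge d_1(x,p) - \epsilon,
\\
d_2(x_\epsilon,q) - \epsilon &\le d_2(q, \supp Av_k) = d_1(p, \supp v_k)
\le d_1(x,p).
\end{align*}
Since $M_2$ is compact, $x_\epsilon$ converges along some sequence
$\epsilon \to 0$. The limit is a twin of $x$.
\end{proof}

If $p_0 \sim q_0$, then a twin of $p_0$ is at distance zero from $q_0$, and so it
is $q_0$. Consequently,
\begin{align}
\label{pairs_distance}
d_1(p_0,p) = d_2(q_0,q) \quad \text{if $p_0 \sim q_0$ and $p \sim q$}.
\end{align}
In particular, no point is paired with two different points.

\subsection{From distances between points to local isometries}

Let $x \in M_j^\inter$. We call a non-zero vector $\xi \in T_x M_j$ {\em good} if
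it is the initial velocity of a non-constant geodesic segment that is a shortest
path from $x$ to a paired point.

\begin{lemma}
\label{lem_metric}
Let $G$ be a diffeomorphism from an open set $V \subset M_1^\inter$ onto an open
subset of $M_2^\inter$ that takes every point to one of its twins. Let $x \in V$,
and suppose that $\xi$ and $dG(\xi)$ are both good for all $\xi$ in a non-empty
open subset of $T_x M_1$. Then $G^* g_2 = g_1$ at $x$.
\end{lemma}
\begin{proof}
Take $\xi$ in this subset. Let $\gamma$ be a minimizing geodesic with
$\dot\gamma(0) = \xi$ that ends at a paired point $p$, say $p \sim q$. For small
$t > 0$,
\begin{align*}
t |\xi|_{g_1} &= d_1(x,p) - d_1(\gamma(t),p)
= d_2(G(x),q) - d_2(G(\gamma(t)),q)
\\&\le d_2(G(x), G(\gamma(t))) \le t |dG(\xi)|_{g_2} + o(t).
\end{align*}
Hence $|\xi|_{g_1} \le |dG(\xi)|_{g_2}$. The same computation for $G^{-1}$ and the
good vector $dG(\xi)$ gives the opposite inequality. The quadratic forms $g_1$
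and $G^* g_2$ on $T_x M_1$ agree on a non-empty open set, so they are equal.
\end{proof}

A diffeomorphism $G$ from a non-empty open set $V \subset M_1^\inter$ onto an open
subset of $M_2^\inter$ is called {\em admissible} if, on $V$,
\begin{align*}
G^* g_2 = g_1 \quad \text{and} \quad (A\phi) \circ G = \phi
\quad \text{for all eigenfunctions $\phi$}.
\end{align*}
By Lemma \ref{lem_pair}, we then have $x \sim G(x)$ for all $x \in V$. The next
two lemmas are proved in the same way. We define $G$ by normal coordinates, check
that it takes points to their twins, and apply Lemma \ref{lem_metric} and (F2).

\begin{lemma}
\label{lem_start}
There is an admissible map.
\end{lemma}
\begin{proof}
Choose a non-empty connected open set $\Gamma \subset \Rec_1$ and
$r \in (0,r_0)$ so that all points of $\p M_2$ within distance $2r$ from
$\Psi(\Gamma)$ belong to $\Rec_2$. In the boundary normal coordinates of the two
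manifolds, define
\begin{align*}
G(s,y) = (s,\Psi(y)), \quad (s,y) \in V = [0,r) \times \Gamma.
\end{align*}

Let $x = (s,y) \in V$ with $s > 0$, and let $x'$ be a twin of $x$. By
(\ref{receivers}),
\begin{align*}
d_2(x',\Psi(z)) = d_1(x,z) \ge s, \quad z \in \Rec_1,
\end{align*}
with equality for $z = y$. The points of $\p M_2 \setminus \Rec_2$ are at distance
at least $2r - s > s$ from $x'$. Thus $\Psi(y)$ is a closest boundary point to
$x'$, at distance $s$, and $x' = G(x)$ by (G2).

The geodesic from $x$ with velocity $-\p_s$ first meets the boundary at
$y \in \Rec_1$. It does so transversally, after length $s < r_0$. Hence the
geodesics from $x$ with nearby velocities also reach $\Rec_1$ after length less
than $r_0$. By (G1) and (\ref{receivers}), all vectors in $T_x M_1$ near $-\p_s$
are good. The same holds at $G(x)$, and $dG(\p_s) = \p_s$. Lemma \ref{lem_metric}
gives $G^* g_2 = g_1$ for $s > 0$, and by continuity on all of $V$.

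For $\phi \in E_1(\lambda)$, the function $v = (A\phi) \circ G - \phi$ now
satisfies $(\Delta_{g_1} + \lambda) v = 0$ in $V$. On $\Gamma$ we have $v = 0$ and
$\p_\nu v = R_2 A\phi - R_1 \phi = 0$. Hence $v = 0$ by (F2), and $G$ is admissible
on $(0,r) \times \Gamma$.
\end{proof}

\begin{lemma}
\label{lem_step}
Let $G_0$ be an admissible map defined near $p$, let $q = G_0(p)$, and let
\begin{align*}
0 < r \le \min \big( r_0,\ d_1(p,\p M_1),\ d_2(q,\p M_2) \big).
\end{align*}
Then there is an admissible map on $B_1(p,r)$.
\end{lemma}
\begin{proof}
By (G1), the map $G = \exp_q \circ\, (dG_0)_p \circ \exp_p^{-1}$ is a
diffeomorphism from $B_1(p,r)$ onto $B_2(q,r)$. As $G_0$ is an isometry, it agrees
with $G$ on $B_1(p,2\rho)$ for some $\rho \in (0,r/2)$. In particular, all points
of $B_1(p,2\rho)$ and $B_2(q,2\rho)$ are paired.

Let $x = \exp_p(s\eta)$, where $|\eta|_{g_1} = 1$ and $\rho < s < r$, and let $x'$
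be a twin of $x$. Put $z = \exp_p(\rho\eta)$. Since $p \sim q$ and $z \sim G(z)$,
\begin{align*}
d_2(q,x') = s, \quad d_2(q,G(z)) = \rho, \quad d_2(G(z),x') = s - \rho.
\end{align*}
Thus $G(z)$ lies on a shortest path from $q$ to $x'$. By (G1), this path is the
radial geodesic through $G(z)$, whence $x' = G(x)$.

Let $\p_s$ denote the radial unit vector field on either ball. The geodesic from
$x$ with velocity $-\p_s$ reaches $p$ after length $s < r_0$, so those with nearby
velocities are in $B_1(p,2\rho)$ after the same length. By (G1), these velocities
are good. The same holds at $G(x)$, and $dG(\p_s) = \p_s$. Lemma \ref{lem_metric}
gives $G^* g_2 = g_1$ for $\rho < s < r$, and hence on all of $B_1(p,r)$.

For $\phi \in E_1(\lambda)$, the function $v = (A\phi) \circ G - \phi$ satisfies
$(\Delta_{g_1} + \lambda) v = 0$ in $B_1(p,r)$ and vanishes near $p$. By (F2),
$v = 0$.
\end{proof}

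\section{Global construction of the isometry}
\label{sec_global}

Let $U \subset M_1^\inter$ be the union of the domains of all admissible maps. It
is open, and it is non-empty by Lemma \ref{lem_start}. An admissible map sends $x$
to the unique point paired with $x$. Hence all admissible maps are restrictions
of a single map $F : U \to M_2^\inter$. By (\ref{pairs_distance}), $F$ preserves
distances, and so it extends to a distance preserving map
$F : \overline U \to M_2$. By continuity,
\begin{align}
\label{F_properties}
x \sim F(x) \quad \text{and} \quad (A\phi)(F(x)) = \phi(x)
\end{align}
for all $x \in \overline U$ and all eigenfunctions $\phi$. The two manifolds have
the same eigenvalues by Proposition \ref{prop_A}. Taking a non-zero $\phi$ for
the lowest one and using (F3), we see that for $x \in \overline U$,
\begin{align}
\label{F_boundary}
F(x) \in \p M_2 \quad \text{if and only if} \quad x \in \p M_1.
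\end{align}

We claim that $U = M_1^\inter$. Let $x \in \overline U \cap M_1^\inter$. By
(\ref{F_boundary}), the number
\begin{align*}
r = \tfrac 1 2 \min \big( r_0,\ d_1(x,\p M_1),\ d_2(F(x),\p M_2) \big)
\end{align*}
is positive. Choose $p \in U$ with $d_1(p,x) < r$. Then $p$ and $F(p)$ are at
distance greater than $r$ from the boundaries, and Lemma \ref{lem_step} gives
$x \in B_1(p,r) \subset U$. Thus $U$ is both open and closed in the connected set
$M_1^\inter$, and the claim follows. In particular, $F$ is defined on all of $M_1$.

The set $F(M_1^\inter)$ is open. By (\ref{F_boundary}) it equals
$F(M_1) \cap M_2^\inter$, so it is also closed in $M_2^\inter$, and therefore it is
all of $M_2^\inter$. As $F(M_1)$ is compact, $F$ is a distance preserving bijection
from $M_1$ onto $M_2$. It restricts to a diffeomorphism of the interiors, on which
$F^* g_2 = g_1$. Since $F$ preserves distances and maps $\p M_1$ onto $\p M_2$, in
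the coordinates (G2) it has the form
\begin{align*}
F(s,y) = (s,F(y)), \quad 0 \le s < r_0,\ y \in \p M_1.
\end{align*}
Setting $s = r_0/2$ shows that $F : \p M_1 \to \p M_2$ is a diffeomorphism. The same
formula then shows that $F$ and $F^{-1}$ are smooth up to the boundary. Hence $F$
is a Riemannian isometry.

It remains to identify $F$ on $\Rec_1$ and $\Src_1$. By (\ref{F_properties}) and
(\ref{pairs_distance}), $F(x)$ is the only point paired with $x$, so
(\ref{receivers}) gives $F|_{\Rec_1} = \Psi$. Moreover, (\ref{F_properties})
implies that $Av = v \circ F^{-1}$ for all $v \in L^2(M_1)$. Thus $A$ is unitary,
and the second identity in (\ref{A_traces}) becomes $S_1 = S_2 A$. This is the
hypothesis of Lemma \ref{lem_pair} with $G = \Phi$ and $\kappa = \mu$. Hence
$z \sim \Phi(z)$ for all $z \in \Src_1$, that is, $F|_{\Src_1} = \Phi$. The proof of
Theorem \ref{thm_main} is complete. \qed

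\end{document}
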